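\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pd}{\mathbb P}
\newcommand{\Ed}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\title{Tree Builder Random Walk: the recurrence threshold is logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tree Builder Random Walk attaches leaves to its position once every $s$ steps. For odd $s$ it is known to be ballistic if the probability $p_n$ of adding a leaf is bounded below. We show that, for every odd $s$, the passage from transience to recurrence occurs when $p_n$ is of order $1/\log n$. In particular the walk with $p_n=n^{-\gamma}$ is recurrent for every $\gamma>0$, which disproves a conjectured transition at $\gamma=1/2$. For $s=1$ and single leaves we find the exact threshold $a_*/\log n$, with an explicit $a_*\approx0.175$. Above it, the walker escapes with positive probability, at an explicit polynomial rate. For constant $p\to0$ its speed is $\exp(-(a_*+o(1))/p)$.
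\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tree Builder Random Walk (TBRW) of Iacobelli, Ribeiro, Valle and Zuazn\'abar \cite{IRVZ} moves on a tree which it enlarges along the way. Like excited and reinforced walks, it interacts with its own past. It is also a local mechanism for growing random networks \cite{EIPR}. The authors of \cite{IRVZ} prove ballisticity under a uniform ellipticity condition and ask what happens when the probability of growth tends to zero. We determine how fast this probability can decay before the walker becomes recurrent.

\subsection{The model}
Fix an integer $s\ge1$, independent non-negative integer random variables $(\xi_n)$, called the \emph{environment}, a finite rooted tree $T_0$ with at least one edge, and a vertex $X_0$. Given $(T_n,X_n)$:
\begin{enumerate}
\item if $s$ divides $n$, attach $\xi_n$ leaves to $X_n$; in all cases call the resulting tree $T_{n+1}$;
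\item let $X_{n+1}$ be a uniform neighbor of $X_n$ in $T_{n+1}$.
\end{enumerate}
The \emph{level} $|v|$ of a vertex is its distance from the root, and the level of an edge is that of its lower (deeper) endpoint. We write $H_n$ for the height of $T_n$, and $z\preceq w$ if $z$ is an ancestor of $w$ or $z=w$. As in \cite{IRVZ}, the walk is \emph{recurrent} if almost surely every vertex ever created is visited infinitely often, and \emph{transient} otherwise.

\subsection{Environment conditions}
Put $p_n=\Pd(\xi_n\ge1)$. Uniform ellipticity is the condition
\begin{equation}\tag{UE}\inf_n p_n>0.\end{equation}
The environment is \emph{Bernoulli} if $\xi_n\in\{0,1\}$. For $M\ge1$ and $a\in(0,\infty)$ we also use the conditions
\begin{gather}
\tag*{(D)$_M$} q_n/M\le p_n\le q_n\quad\text{for a non-increasing sequence }(q_n),\\
\tag*{(L)$_a$} p_n\log n\to a .
\end{gather}

\subsection{Main results}
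For odd $s$, (UE) implies $\liminf|X_n|/n>0$ \cite{IRVZ}. If $p_n\to0$ the speed is zero, since the height increases only at growth times. Transience, however, survives down to the order $1/\log n$, and no further.

\begin{theorem}[The order of the threshold]\label{thm:order}\leavevmode
\begin{enumerate}
\item[(i)] For all $s,M\ge1$ there is $c>0$ such that, in every Bernoulli environment satisfying {\rm(D)$_M$} with $\limsup q_n\log n<c$, the walk is recurrent and $H_n=O(\log n)$ almost surely.
\item[(ii)] For every odd $s$ there is $K_s<\infty$ such that, in every environment with $a:=\liminf p_n\log n\in(K_s,\infty]$, almost surely
\[\liminf_{n\to\infty}\frac{\log|X_n|}{\log n}\ge1-\frac{K_s}{a}.\]
\end{enumerate}
\end{theorem}

Part (ii) needs no moment assumption. Part (i) remains true, with the same proof, if the root carries a loop.

For $s=1$ and Bernoulli environments, Engl\"ander, Iacobelli and Ribeiro \cite{EIR} proved recurrence when $p_n=n^{-\gamma}$ with $\gamma>1/2$. They conjectured transience for $p_n\asymp n^{-\gamma}$ with $\gamma<1/2$; their own transience criterion requires many leaves to be added at a time. Engl\"ander, Iacobelli, Pete and Ribeiro \cite{EIPR} coupled the tree with the Barab\'asi--Albert tree for $\gamma\in(2/3,1]$. For $\gamma<1/2$ they predicted transience and a polynomial diameter. Part (i) disproves these predictions and also settles $\gamma=1/2$: \emph{for every $\gamma>0$ the walk is recurrent and the height is $O(\log n)$.}

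Let $b=2.093\ldots$ be the solution of $2\log b=1+1/b$, and set
\[a_*=\frac1b-\log\frac{2b}{1+b}\approx0.175 .\]

\begin{theorem}[The exact threshold for $s=1$]\label{thm:sharp}
Let $s=1$ and let the environment be Bernoulli and satisfy {\rm(L)$_a$}.
\begin{enumerate}
\item[(i)] If $a<a_*$, the walk is recurrent and $H_n=O(\log n)$ almost surely.
\item[(ii)] If $a>a_*$, the walk is transient. More precisely, $H_n\le n^{1-a_*/a+o(1)}$ almost surely, and with positive probability $|X_n|=n^{1-a_*/a+o(1)}$.
\end{enumerate}
\end{theorem}

Every displacement exponent in $(0,1)$ thus occurs. For $a_*<a\le K_1$ we do not prove that escape has probability one; see Section \ref{sec:final}.

For $s=1$ and a Bernoulli environment with $p_n\equiv p$, the speed $v(p)=\lim|X_n|/n$ exists almost surely and is a positive constant \cite{FIORR}. Limit theorems and regularity results in this setting are in \cite{R,AR}.

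\begin{theorem}[The speed for small $p$]\label{thm:speed}
$p\log v(p)\to-a_*$ as $p\to0$.
\end{theorem}

The mechanism is the following. At a small constant rate $p$, the walker leaves a region for good only after gathering a local time of order $p^{-2}$ there. By then it has built about $e^{a_*/p}$ vertices. The threshold is the rate at which this cost equals $n$.

Our starting point is a branching description of local times. For the TBRW such a description was introduced by Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS}, following Basdevant and Singh \cite{BS}, to treat a biased walk in an i.i.d.\ environment. Monotone couplings appear in \cite{R,BCCLS}, and the trace on an earlier tree is used in \cite{EIR}. Bouncing on leaves to correct the time modulo $s$ is an idea from \cite{IRVZ}.

Section \ref{sec:clocks} constructs the process. Sections \ref{sec:slow} and \ref{sec:odd} prove Theorem \ref{thm:order}. Section \ref{sec:growth} estimates the growth of the tree for $s=1$. Sections \ref{sec:below} and \ref{sec:above} prove Theorems \ref{thm:sharp} and \ref{thm:speed}. The positive constants $c,K$ may change from line to line, and never depend on $p$, the time or the tree. We omit integer parts when they do not matter.

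\section{Clocks, traces and families}\label{sec:clocks}

\subsection{Clocks and traces}
We use Rubin's construction (see \cite{D}). Each oriented edge $(v,w)$ has a rate one Poisson clock, which starts when the edge is created and runs only while the walker is at $v$. On arriving at $v$, the walker performs the growth step, waits for the first ring of a clock at $v$, and crosses the corresponding edge. The jump chain is the TBRW. The total waiting time at $v$ is its \emph{local time}.

Let $S$ be a subtree present at some stopping time. The clocks of $S$ alone define a continuous time walk on $S$ with unit jump rates, started at the vertex of $S$ nearest to the walker. We call it the \emph{trace} on $S$. It is independent of the environment and of the other clocks. The steps of the walker along edges of $S$ follow the trace for as long as the walker keeps returning to $S$.

An \emph{entry} into $v$ is a step from its parent to $v$. It starts an \emph{excursion}, which is completed by the next step from $v$ to its parent. Let $\Gamma_k$ denote a sum of $k$ independent mean one exponentials, and let $F(x)=\Gamma_k$ with $k$ Poisson of mean $x$. A local time $x$ at the parent of $v$ produces a local time distributed as $F(x)$ at $v$, and
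\begin{equation}\label{eq:F}\Ed e^{\lambda F(x)}=\exp\big(x\lambda/(1-\lambda)\big),\qquad\lambda<1.\end{equation}

\begin{lemma}\label{lem:one}
In a Bernoulli environment, almost surely, if one vertex is visited infinitely often then all are.
\end{lemma}
\begin{proof}
The degree at the $k$-th visit is at most $k$ plus a constant. By the conditional Borel--Cantelli lemma, every neighbor is visited infinitely often.
\end{proof}

\subsection{Families}\label{sec:families}
Here $s=1$ and the environment is Bernoulli. Give each crossing of an edge an independent uniform \emph{mark} in $[0,1]$. On arrival at time $n$, add a leaf if the mark is at most the \emph{rate} $p_n$. The new edge is an \emph{offspring} of the edge just crossed. We label it by that crossing, and give each possible label its own clocks and marks. The \emph{family} of an edge consists of the edge, its offspring, their offspring, and so on. The \emph{fuel} of an edge is the local time gathered at its upper endpoint since its birth.

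At a constant rate $p$, fuels form a branching process. An edge with fuel $x$ is crossed downwards at the points $\sigma_1,\dots,\sigma_k$ of a Poisson process on $[0,x]$. With probability $p$, the $i$-th downward crossing gives an offspring with fuel $\Gamma_k-\Gamma_{i-1}$. With probability $p$, the $i$-th return gives one with fuel $x-\sigma_i$. Given their fuels, offspring have independent families. The mean of $\sum g(\text{fuel})$ over the offspring is therefore
\begin{equation}\label{eq:M}
\mathcal Mg(x)=p\int_0^xg+p\,\Ed\int_0^{F(x)}g .
\end{equation}

Families increase with $x$ and with $p$. Moreover, at a given moment of a trace, the fuel of a labelled edge depends only on clocks, and not on the rates. This gives a \emph{comparison principle}. Suppose all rates lie in $[p',p]$. To bring a trace to a given moment, the walker must create all the edges and make all the crossings of the process with constant rate $p'$, and it needs only those of the process with constant rate $p$. It never reaches that moment if the former are infinite in number, and it does if the latter are finite.

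\section{Slow growth: recurrence for every $s$}\label{sec:slow}

We first bound the height and then use a Lyapunov function. Given a vertex $v$ and a weight $\omega$ on its descendants, set, for $w\succeq v$,
\[W(w)=\sum_{z\succeq w}\deg(z)\omega(z),\qquad U(w)=\sum_{v\prec z\preceq w}W(z).\]
A step from $w\ne v$ changes $U(X)$ by $-\omega(w)$ on average. A new leaf $w'$ at $w$ increases $U(w)$ by $(\omega(w)+\omega(w'))(|w|-|v|)$. For $\omega\equiv1$, $U(w)$ is the mean time to hit $v$ in the frozen tree.

\begin{lemma}\label{lem:log}
There is $K=K(s,M)$ such that, in a Bernoulli environment satisfying {\rm(D)$_M$}, if $m$ is large and $6Kq_m\log m\le1$, then $\Pd(H_{m^2}>H_m+K\log m)\le1/m$.
\end{lemma}
\begin{proof}
Put $A=K\log m$. At most $m^2$ edges of level $H_m+1$ are born by time $m^2$. Fix one at its birth, with endpoints $v\prec v'$, and let $S$ consist of this edge and the growing subtree of $v'$. Stop at time $m^2$ or when the height of $S$ exceeds $A$. It suffices to show that the latter has probability at most $m^{-3}$. Let $N=\sum_{z\succeq v'}\deg z$. We begin when $N$ first reaches $4s$, so that $S$ has bounded size.

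Take $\omega(z)=2^{|z|-|v|}$ and $Y_n=W(v')+6q_nU(X_n)$, with $U=0$ outside the subtree of $v'$. When the walker is at $w\succeq v'$, the drift of $Y$ is at most
\[3q_n\omega(w)(1+6q_nA)-6q_n\omega(w)\le0.\]
An entry into $v'$ at time $n$ multiplies $Y$ by at most $1+6q_n$. Let $Q$ be the sum of $q_n$ over the entry times so far. Then $Ye^{-6Q}$ is a supermartingale with bounded initial value. Hence
\begin{equation}\label{eq:Q}
\Pd(\text{the height of $S$ exceeds $A$ while }Q\le B)\le K_1e^{6B}2^{-A},
\end{equation}
where $K_1$, like $c_1$ and $K_2$ below, depends only on $s$ and $M$.

Entries with $q_n<m^{-2}$ contribute at most $1$ to $Q$. Split the others into blocks, where a block starting at time $n$ has $k=\lceil1/q_n\rceil\ge A$ entries. Each block contributes at most $2$.

Consider the trace on $S$ as it stands at the start of a block. The number of visits to $S\setminus\{v\}$ in one excursion has mean $N$ and second moment at most $2AN^2$. By the Paley--Zygmund inequality, the $k$ excursions contain at least $kN/2$ visits with probability at least $1/12$. In that case the true excursions contain at least $kN/(2s)-k\ge kN/(4s)$ multiples of $s$. Decide the growth at these successive times with uniform variables independent of the trace. Until $q$ is halved, each of these times yields a leaf with probability at least $q_n/(2M)$.

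So, with conditional probability at least $c_1$, during the block either we stop, or $q$ is halved, or $N$ is multiplied by at least $1+c_1$. These events can occur only $O(\log m)$ times. Thus $Q\le K_2\log m$ with probability at least $1-m^{-4}$. Now apply \eqref{eq:Q} with $B=K_2\log m$, and take $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(i)]
Take $c=1/(12K)$. By Borel--Cantelli along $m=2^{2^j}$, almost surely $H_n\le3K\log n$ for all large $n$. Let $v$ be the root and $\omega\equiv1$. For large $n$, away from the root and while this height bound holds, $U(X_n)$ has drift at most $2q_nH_n-1\le-1/2$. So from any large time the walker almost surely hits the root, or the bound fails. Hence the root is visited infinitely often, and Lemma \ref{lem:one} applies.
\end{proof}

\section{The case $s$ odd: transience without uniform ellipticity}\label{sec:odd}

In this section $s$ is odd, constants depend only on $s$, and $p_n\ge p$ from the current time on, where $p\le1/2$. A \emph{seed} is a vertex with at least one child. Our goal is the following quantitative form of transience.

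\begin{proposition}\label{prop:crude}
From any state, and for all $j,R\ge1$:
\begin{enumerate}
\item[(a)] a given level is visited more than $je^{K/p}$ times with probability at most $e^{-j}$;
\item[(b)] more than $jKp^{-2}$ excursions into a given seed are completed with probability at most $e^{-j}$;
\item[(c)] the walker ever backtracks $R$ levels from its current position with probability at most $K/(p^2R)$.
\end{enumerate}
\end{proposition}

\subsection{Building forks}
We use the following \emph{bouncing} observation. If the walker makes $s$ consecutive round trips from a vertex to its neighbors, then exactly one of these visits to a neighbor occurs at a multiple of $s$, because $s$ is odd.

A \emph{fork} at $v$ is a pair of sibling seeds whose parent is $v$ or a child of $v$. The next two lemmas hold conditionally on the past and on any information about the clocks at vertices outside the subtree of $v$.

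\begin{lemma}\label{lem:fork}
The number of excursions into a seed $v$ needed to produce a fork is dominated by a sum of five independent geometric variables with parameter $cp$.
\end{lemma}
\begin{proof}
Let $w$ be the first child of $v$ to be a seed. Consider five irreversible events: $w$ exists; $w$ has a seed child; $v$ has two children; $w$ has two children; there is a fork. While there is no fork, we show that each excursion realizes a new one of these events with probability at least $cp$.

Suppose $v$ has a leaf child. It has at most one seed child, so each step from $v$ goes to a leaf with probability at least $1/3$. By bouncing, a leaf becomes a seed with probability at least $cp$. This creates $w$ or a fork.

Otherwise $w$ is the only child of $v$, and the walker steps there with probability $1/2$. If $w$ has a leaf child, argue as before at $w$. If not, both $v$ and $w$ have degree two. The walker then bounces between them with probability at least $4^{-s}$, unless one of them first gains a child. So one of them gains a second child with probability at least $cp$.
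\end{proof}

\begin{lemma}\label{lem:escape}
The probability that the walker completes $k$ further excursions into a seed $v$ is at most $1-e^{-K/p}$ if $k=100$, and at most $1/e$ if $k\ge Kp^{-2}$.
\end{lemma}
\begin{proof}
We follow a lineage, always choosing the better branch of a fork. Let $(v_0,k_0)=(v,k)$. Given $(v_i,k_i)$, let $J$ be the number of excursions into $v_i$ needed to produce a fork. If $J\ge k_i$, put $k_{i+1}=0$ and stop. Otherwise $m=k_i-J$ excursions remain. Reveal the clocks on the paths from the parent of $v_i$ to the two seeds of the fork, except those at the seeds. They determine how many entries each seed receives during these $m$ excursions. Let $v_{i+1}$ be the seed that receives more, and $k_{i+1}$ its number of entries. If the walker never completes the $J$ excursions, put $k_{i+1}=\infty$ and stop.

No clock at or below $v_{i+1}$ has been revealed, so Lemma \ref{lem:fork} applies again. We are free to decrease $k_{i+1}$. If the walker completes $k$ excursions into $v$, then $k_i=0$ for some $i$.

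Given the fork, $k_{i+1}$ is the maximum of two conditionally independent Poisson variables of mean $\Gamma_m$ or $F(\Gamma_m)$. Hence $(k_{i+1}-m)/\sqrt m$ converges in law, as $m\to\infty$, to
\[G=G_0+\max(G_1,G_2).\]
Here the $G_l$ are independent centered normals, $G_1$ and $G_2$ are standard, and $G_0$ has variance $1$ or $3$. In particular $\Ed G>0$. By \eqref{eq:F}, the negative parts of the variables $(k_{i+1}-m)/\sqrt m$ have bounded exponential moments.

Suppose $k_i\ge(A/p)^2$. As $A\to\infty$, Lemma \ref{lem:fork} shows that $J/\sqrt{k_i}\to0$, with exponential moments tending to $1$, uniformly in $p$. So $\sqrt{k_{i+1}}-\sqrt{k_i}$ converges in law to $G/2$. Its negative part is at most $(k_i-k_{i+1})_+/\sqrt{k_i}$, which gives uniform integrability. For a small fixed $\eta>0$ and a large fixed $A$, the process $e^{-\eta\sqrt{k_i}}$ is therefore a supermartingale as long as $k_i\ge(A/p)^2$. If $\sqrt k\ge A/p+1/\eta$, it leaves this range with probability at most $1/e$. This proves the second bound.

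For the first bound, suppose $k_i=j^2$ with $j\ge10$. We have $\Pd(J\le5j)\ge c\min(1,pj)^5$. Given $J\le5j$, with probability at least $c$ we have $k_{i+1}\ge m+11\sqrt m\ge(j+1)^2$. Thus the sequence climbs from $100$ to $(A/p+1/\eta)^2$ with probability at least
\[c^{K/p}\prod_{j\le1/p}(pj)^5\ge e^{-K'/p}.\]
The second bound then applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crude}]
Part (b) follows by iterating Lemma \ref{lem:escape}.

For (c), we may assume $R\ge3$. Let $v$ be the parent of the current position. After each exit from $v$ to its parent, the trace on the ancestral path reaches the target level before re-entering $v$ with probability $1/(R-1)$. By (b), the mean number of exits is at most $Kp^{-2}$.

For (a), suppose the walker is at a seed $v$. With probability at least $cp$ it is at a seed child within $2s$ steps, without leaving the subtree of $v$. Indeed, it can step there directly if at least half of the children are seeds, and bounce on leaves otherwise. Repeating this, it reaches a seed grandchild $w$. With probability $2^{-100}$, the clocks at the parent of $w$ prescribe $100$ more entries into $w$ before the next step to $v$. By Lemma \ref{lem:escape}, with probability at least $e^{-K/p}$ the walker therefore leaves the levels $\le|v|$ for good within $2s$ steps. This bounds the number of visits to seeds of a given level. A visit to a vertex which remains a leaf is followed by a visit to a seed one level up, so (a) follows.
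\end{proof}

\subsection{Proof of Theorem \ref{thm:order}(ii)}
Let $K_s$ be the constant in Proposition \ref{prop:crude}. Fix $a'\in(K_s,a)$ and a small $\e>0$. Choose $n_0$ with $p_n\ge a'/\log n$ for $n\ge n_0$. For large $N$ put $p=a'/\log N$ and $D=N^{1-K_s/a'-\e}$. Changing the environment after time $N$, we may assume that $p_n\ge p$ for all $n\ge n_0$.

By (a), the mean time spent at levels $\le2D$ is $O(N^{1-\e})$. So with probability $1-O(N^{-\e})$ the walker is beyond level $2D$ at some time in $[n_0,N/2]$. By (c), it later returns to level $D$ with probability $O((\log N)^2/D)$. By Borel--Cantelli along $N=2^k$, eventually $|X_n|\ge D$ on $[N/2,N]$. Let $a'\uparrow a$ and $\e\downarrow0$. \qed

\section{Structural knowledge: growth of the tree for $s=1$}\label{sec:growth}

From now on $s=1$ and the environment is Bernoulli.

\subsection{The size of a family}
For $u\ge0$, consider the strictly convex function
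\[\Lambda_u(\theta)=\log\frac{1+e^{u\theta^2}}{\theta},\qquad\theta>0.\]
It vanishes exactly when $u=\log(\theta-1)/\theta^2$. The right side is maximal at $\theta_c=1+b$, with value $u_c\approx0.077$. For $u\le u_c$ let $\theta(u)\in[2,\theta_c]$ be the smallest zero of $\Lambda_u$. It is continuous and increasing in $u$. Put $\Phi(u)=\int_0^u\theta(u')\,du'$. A primitive of $\log(\theta-1)/\theta^2$ is $\log(1-1/\theta)-\log(\theta-1)/\theta$, so integration by parts gives
\[\Phi(u_c)=\frac{2\log b}{1+b}-\log\frac{2b}{1+b}=a_*.\]

Fix a small $\e>0$, and define $u_1$ by $\theta(u_1)=\theta_c-2\e$. Then $u_c-u_1=O(\e^2)$. Let $\psi(r)=\Phi(r^2)+\e r^2$ for $r\le\sqrt{u_1}$, and continue $\psi$ along its tangent. It is convex, with $\psi(0)=0$ and $0\le\psi'\le2$. Set
\[x_1=u_1/p^2,\qquad f(x)=\exp\big(\psi(p\sqrt x)/p\big).\]
Then $|p\log f(x_1)-a_*|\le\e$. Also $(\log f)'\le4p$ everywhere, and $(\log f)'(x)=p(\theta(p^2x)+\e)$ on $[0,x_1]$. In what follows $p$ is small, and constants may depend on $\e$ unless they are called absolute.

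The \emph{capped family} of an edge is obtained by replacing each fuel $x$ with $x\wedge x_1$ before generating offspring.

\begin{lemma}\label{lem:upper}
There is $\kappa>0$ such that, in the capped family with rate $p$ and initial fuel $x\le x_1$, the sum of $f(\text{fuel})$ over generation $k$ has mean at most $(1-\kappa)^kf(x)$. With probability $1-e^{-c/p^2}$, this family has fewer than $p^{-2}$ generations and at most $p^{-6}f(x_1)$ members.
\end{lemma}
\begin{proof}
Let $p\to0$ and $p^2x\to u\in[0,u_1]$ with $x\le x_1$, and put $\vartheta=\theta(u)+\e$. By \eqref{eq:F}, $p(F(x)-x)$ converges, with all exponential moments, to a centered normal of variance $2u$. The ratio $f(x+r/p)/f(x)$ tends to $e^{\vartheta r}$. It is at most $e^{2r}$ for $-px\le r\le0$, and at most $e^{4r}$ for $r\ge0$. By \eqref{eq:M},
\[\limsup\frac{\mathcal Mf(x)}{f(x)}\le\frac{1+e^{u\vartheta^2}}{\vartheta}=e^{\Lambda_u(\vartheta)}.\]
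Since $\theta(u)<\vartheta<\theta_c$, the right side is less than $1$, uniformly on $[0,u_1]$. So $\mathcal Mf\le(1-\kappa)f$ on $[0,x_1]$. This gives the first assertion and the bound on the number of generations.

Let $h=p^3f/f(x_1)$, and let $Z$ be the sum of $h$ over the capped offspring of an edge with fuel $x$. If the edge has $k$ downward crossings, then $Z\le2p^3k$. For $k\le2x_1$ this gives $e^Z\le1+(1+p)Z$. The event $k>2x_1$ contributes at most $e^{-c/p^2}$ to $\Ed e^Z$, which is negligible compared with $h(0)$. Hence $\Ed e^Z\le\exp(h(x)-\lambda)$, where $\lambda=\kappa h(0)/2$.

Explore the family one member at a time. The exponential of $\lambda$ times the number explored, plus the sum of $h$ over the members awaiting exploration, is a supermartingale. So the size exceeds $p^{-6}f(x_1)$ with probability at most $2\exp(-\kappa p^{-3}/2)$.
\end{proof}

\begin{lemma}\label{lem:lower}
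Fix $\eta>0$. For small $p$, the family with rate $p$ and fuel $u/p^2$ satisfies:
\begin{enumerate}
\item[(i)] for $u\le u_c$, it has at least $e^{(\Phi(u)-\eta)/p}$ members with probability at least $c(\eta)>0$;
\item[(ii)] for $u\in[u_c/2,u_c]$, it is infinite with probability at least $e^{-K(u_c-u+\eta)/p}$, with $K$ absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\to0$ and $p^2x\to u>0$, and measure changes of fuel in units of $1/p$. Any fixed number of generations then converges locally in law to a branching random walk. In it, the offspring of a particle at $0$ are located at $-\Pi$ and $G-\Pi'$. Here $\Pi,\Pi'$ are unit Poisson processes on $\mathbb R_+$, $G$ is a centered normal of variance $2u$, and the three are independent. To see this, note that offspring born in the first $O(1/p)$ units of local time arrive asymptotically as Poisson processes. The corresponding rings do not affect the limit of $p(F(x)-x)$. The logarithmic Laplace transform of the offspring intensity is $\Lambda_u$. We use the standard exponential tilting of this intensity, as in \cite{B}.

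(i) For $u<u_c$ we have $\Lambda_u(\theta(u))=0$ and $\gamma:=-\Lambda_u'(\theta(u))>0$. Tilt by $\theta(u)$ and apply the law of large numbers. For any $\eta'>0$ and large $k$, the mean number of particles of generation $k$ to the right of $-k(\gamma+\eta')$ is at least $\frac12e^{\theta(u)k(\gamma-\eta')}$. By truncation and Fatou's lemma, there are $k,M,\alpha>0$ with the following property, for small $p$ and all $p^2x$ in a neighborhood of $u$. The number of descendants in generation $k$ with fuel at least $x-\alpha/p$, truncated at $M$, has mean at least $e^{\alpha(\theta(p^2x)-\eta)}$.

By monotonicity it suffices to treat finitely many initial values $u<u_c$. Cover $[\eta,u]$ by finitely many of the above neighborhoods. Keep the descendants just counted, lower their fuel to exactly $x-\alpha/p$, and repeat until $p^2x<\eta$. We obtain a Galton--Watson process in a varying environment, with bounded offspring and means uniformly greater than $1$. Its final population has mean at least $e^{(\Phi(u)-K\eta)/p}$, and second moment at most a constant times the squared mean. The Paley--Zygmund inequality gives (i), after renaming $\eta$.

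(ii) For $u'=u_c+\eta/2$ we have $\min\Lambda_{u'}>0$. Tilting by the minimizer makes the steps centered. By the central limit theorem, for large $k$ the mean number of particles of generation $k$ to the right of $0$ exceeds $1$. As above, the family with fuel $u'/p^2$ contains a supercritical Galton--Watson process, and it is infinite with probability at least $c(\eta)$. Finally, if $p^2x\in[u_c/2,2u_c]$, an edge with fuel $x$ has an offspring with fuel at least $x+1/p$ with probability bounded below by an absolute constant. At most $(u'-u)/p+1$ such steps lead from $u$ to $u'$.
\end{proof}

\subsection{Growth on an arbitrary tree}
Let $S$ be a finite tree, and run its trace from any vertex up to a finite stopping time $\sigma$. Let $V_w$ and $L_w$ be the number of visits and the local time at $w$. Put
\[\Psi=\sum_{w\in S}V_wf(L_w).\]
Let $\cN_{p'}\le\infty$ be the total number of visits made up to $\sigma$, at constant rate $p'$, on $S$ and on the families born at the visits of the trace. It will not matter whether the initial visit can create a leaf.

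\begin{lemma}\label{lem:trace}
Let $\delta\in[0,1/2]$. Outside an event of probability $e^{-c/p}$:
\begin{enumerate}
\item[(i)] if $\Psi\le f(x_1)e^{-\e/p}$, then $\cN_p\le\Psi e^{\e/p}$ and all new vertices lie within distance $K/p$ of $S$;
\item[(ii)] $\cN_{(1-\delta)p}\ge(\Psi\wedge f(x_1))\,e^{-(\e+\delta)/p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Condition on the trace. All $L_w$ are at most $x_1$, and an edge born at $w$ has fuel at most $L_w$. By Lemma \ref{lem:upper}, the sum of $f$ over generation $k$ of the capped families has mean at most $(1-\kappa)^k\Psi$. So the cap is reached with probability at most $\Psi/(\kappa f(x_1))$. If it is not reached, the capped families are the true ones. Each member is crossed at most $2x_1$ times on average. Markov's inequality gives both claims.

(ii) Stop the trace earlier if $\Psi$ reaches $f(x_1)$. Then all $L_w\le x_1$, and at most $f(x_1)+1$ vertices are visited. Put $\eta=\e/20$. With probability $1-e^{-c/p^2}$, the clocks at each of these vertices $w$ ring at least $\deg(w)\eta/(2p^2)$ times by local time $\eta/p^2$, and at most $2x_1\deg(w)$ times by local time $x_1$. Condition on such a trace.

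The vertices with $L_w<\eta/p^2$ contribute at most $e^{4\eta/p}\cN_{(1-\delta)p}$ to $\Psi$. At any other vertex $w$, split the visits made before local time $\eta/p^2$ into $\deg(w)$ groups of at least $\eta/(3p^2)$ visits each. By Lemma \ref{lem:lower}(i) and $2\theta_cu_c<1$, each such visit independently starts a family of size at least $f(L_w)e^{-(\delta+\e/2)/p}$ with probability at least $cp$. So a group contains such a visit with probability $1-e^{-c/p}$.

By Markov's inequality, with probability $1-2e^{-c/p}$ the successful groups carry at least half of $\sum\deg(w)f(L_w)$, the sum being over these other vertices. Since $V_w\le3x_1\deg(w)$, claim (ii) follows.
\end{proof}

\begin{corollary}\label{cor:trap}
Suppose the rates lie in $[(1-\delta)p,p]$. From any state, with probability $1-Ke^{-c/p}$, the height increases by at most $K/p$ during the next $e^{(a_*-4\e-\delta)/p}$ steps.
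\end{corollary}
\begin{proof}
Let $S$ be the current tree, and let $\sigma$ be the first moment at which $\Psi\ge\frac13f(x_1)e^{-\e/p}$. A jump takes $\Psi$ to at most $2\Psi+1$, so both parts of Lemma \ref{lem:trace} apply. Use the comparison principle.
\end{proof}

Assume (L)$_a$, fix a small $\delta>0$, and define the $j$-th \emph{window} $[n_j,n_{j+1})$ and its rate by
\begin{equation}\label{eq:window}
t_j=(1+\delta/2)^j,\qquad n_j=\lceil e^{t_j}\rceil,\qquad p=(1+\delta/4)a/t_j .
\end{equation}
For large $j$, all rates in the window lie in $[(1-\delta)p,p]$, and all later rates are at most $p$.

\begin{corollary}\label{cor:height}
If $a<a_*$, there is a constant $K_0$ such that almost surely $H_n\le K_0\log n$ for large $n$. If $a>a_*$, then almost surely $H_n\le n^{1-a_*/a+o(1)}$.
\end{corollary}
\begin{proof}
Let $\ell=e^{(a_*-4\e-\delta)/p}$. If $a<a_*$ and $\e,\delta$ are small, the window is shorter than $\ell$. By Borel--Cantelli, the height eventually gains at most $Kt_j$ in window $j$.

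If $a>a_*$, split the window into rounds. A round ends after $\ell$ steps, or when the height has gained more than $K/p$. Each round has full length with conditional probability at least $1/2$. With summable failure probability there are at most $4n_{j+1}/\ell$ rounds. Let $\e,\delta\to0$.
\end{proof}

\section{Below the threshold: recurrence}\label{sec:below}

Let $a<a_*$. The height bound does not exclude an infinite excursion that descends at logarithmic speed. We exclude it by attaching to each subtree a number which predicts how long it can hold the walker. Whenever this number becomes large, the window ends before it can grow much further.

Fix $\beta>1$ with $\beta^2a<a_*$. Then choose $\delta$ small, and finally $\e$ much smaller than $\delta$. In window $j$ write $t=t_j$. For large $j$ we have
\begin{equation}\label{eq:choice}
\begin{gathered}
\log f(x_1)\ge\beta^2t,\qquad(\beta-\e)t-(\e+\delta)/p>(1+\delta)t,\\
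(\beta+\e)t+\e/p<(\beta(1+\delta/2)-\e)t-\e/p<\beta^2t .
\end{gathered}
\end{equation}

\subsection{A Gaussian potential}
Let $S$ be a finite tree whose root has degree one. View its edges as segments of length $1/2$, and let $B$ be a Brownian motion indexed by this metric tree, vanishing at the root. Put $g(r)=f(r^2)$, so that $\log g$ is increasing and $2$-Lipschitz. Define
\[\Xi=\sum_{w\in S}g\Big(B_w-\min_{z\preceq w}B_z\Big),\qquad\cP_j(S)=\Ed\log\Xi,\]
where $w$ and $z$ are vertices. Since $\psi(pr)/p$ increases with $p$, we have $\cP_{j+1}\le\cP_j$. Adding a leaf increases $\cP_j$ by at most an absolute constant $C$. Indeed, the terms of adjacent vertices differ by a factor at most $e^{2|G|}$, where $G$ is the increment of $B$ between them.

Call $S$ \emph{admissible} if it has height at most $H=2K_0t$ and at most $e^{(1+\delta)t}$ vertices. Let $\Psi(x)$ be the value of $\Psi$ when the trace has reached the root and gathered local time $x$ there. Put $\Delta=(\e t/20)^2$.

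\begin{lemma}\label{lem:gauss}
Let $S$ be admissible and let $j$ be large. For any starting vertex:
\begin{enumerate}
\item[(i)] if $\cP_j(S)\le\beta t+C$, then $\Psi(2\Delta)\le e^{(\beta+\e)t}$ with probability $1-e^{-ct}$;
\item[(ii)] if $\cP_j(S)\ge\beta t$, then $\Psi(\Delta)\ge e^{\cP_j(S)-\e t}$ with probability $1-e^{-ct}$;
\item[(iii)] if $\cP_j(S)\ge\beta t$ and the start is not the root, then $\Psi(0)\ge e^{\cP_j(S)-\e t}$ with probability at least $e^{-t^{0.9}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Formula \eqref{eq:F} is the transition law, at time $1/2$, of the squared Bessel process of dimension $0$ \cite[Ch.~XI]{RY}. So for the trace started at the root we can realize $R=\sqrt L$ as the solution of
\[dR=dB-\frac{dh}{2R}\]
along each branch, with $h$ the arc length, absorbed at $0$. For a single excursion the same holds below the child of the root.

As a function of the normalized edge increments of $B$, $\log\Xi$ is $\sqrt{2H}$-Lipschitz. Gaussian concentration \cite[Theorem 5.6]{BLM} gives $|\log\Xi-\cP_j|\le\e t/2$ with probability $1-e^{-ct}$. Put $r_0=t^{0.6}$ and $k=\lceil t^{0.4}\rceil$. By a union bound, with probability $1-e^{-t}$ the oscillation of $B$ on each edge is at most $r_0$, and $|B_z|\le t^{0.8}$ whenever $|z|\le k$. Let $\Omega$ be the intersection of these events.

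(i) Start at the root and let $x=2\Delta+1$. Since $R_w\le(\sqrt x+B_w)_+$, on $\Omega$ we have
\[\sum_w\deg(w)f(L_w)\le2e^{2\sqrt x+2r_0}\,\Xi\le e^{(\beta+3\e/4)t}.\]
In particular all $L_w\le x_1$. As in Lemma \ref{lem:trace}, $V_w\le3x_1\deg(w)$ for all $w$, outside an event of probability $e^{-ct^2}$. Thus $\Psi(x)\le e^{(\beta+\e)t}$. The trace from the root visits any given vertex before root local time $1$ with probability at least $1/(2H)$. So changing the start multiplies the failure probability by at most $2H$.

(ii), (iii) By monotonicity we may start at the root in (ii), and at its child in (iii). Let $\Xi_z$ be the sum of $g(B_w-B_z)$ over those $w\succeq z$ for which $z$ minimizes $B$ among the vertices from $z$ to $w$. Put
\[Y_i=\sum_{|z|=i}\Xi_z,\qquad Y_i'=\sum_{|z|=i}\Xi_z\mathbf 1\{R_z\ge3r_0\}.\]
On $\Omega$ we have $\Xi\le e^{4t^{0.8}}(|S|+\sum_{i\ge k}Y_i)$. By \eqref{eq:choice} the term $|S|$ is negligible, so $Y_i\ge e^{\cP_j-2\e t/3}$ for some $i\ge k$.

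While $R\ge r_0$, its total drift along a branch is at most $H/(4r_0)\le r_0$. So on $\Omega$, if $R_z\ge3r_0$ and $w$ contributes to $\Xi_z$, then $R$ stays above $r_0$ from $z$ to $w$, and $R_w\ge B_w-B_z$. Hence $\Psi\ge Y_i'$ on $\Omega$. Note also that $(R_z)_{|z|=i}$ is independent of $(\Xi_z)_{|z|=i}$.

In case (ii), $R_z\ge3r_0$ unless $B$ falls below $-\sqrt\Delta/2$ on the way to $z$, which has probability at most $e^{-ct}$. By Markov's inequality and a union bound, $Y_i'\ge Y_i/2$ for all $i$ with probability $1-e^{-c't}$.

In case (iii), choose a deterministic $i\ge k$ for which $Y_i\ge e^{\cP_j-2\e t/3}$ has probability at least $1/(2H)$. An excursion hits a vertex $z$ of level $i$ with probability $1/i$, and then leaves there an exponential local time of mean $i$. So $\Pd(R_z\ge3r_0)\ge\pi:=e^{-10t^{0.8}}$. Since $Y_i'\le Y_i$, we get $Y_i'\ge\pi Y_i/2$ with conditional probability at least $\pi/2$. Finally, $\pi/(4H)-\Pd(\Omega^c)\ge e^{-t^{0.9}}$.
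\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
Fix a large $j_0$, and stop the process if $H_n>K_0\log n$ at some time $n\ge n_{j_0}$. By Corollary \ref{cor:height}, the probability of this tends to $0$ as $j_0\to\infty$. Fix a level $d>K_0\log n_{j_0}$. For a vertex $v$ of level $d$, let $S_v$ be its subtree together with the edge to its parent, rooted at that parent. Until we stop, these trees are admissible. Consider the statement
\[(A_j)\qquad\cP_j(S_v)\le\beta t_j\ \text{ at time $n_j$, for every $v$ of level $d$}.\]
It holds for $j=j_0$, since level $d$ is then empty. Assume $(A_j)$. Say that $v$ is \emph{triggered} at the first time in window $j$ at which $\cP_j(S_v)>\beta t$. Let $S$ be the tree $S_v$ at that time. Then $\cP_j(S)\le\beta t+C$, and the walker is in the subtree of $v$.

\emph{There are few triggers.} Apply Lemma \ref{lem:gauss}(iii), Lemma \ref{lem:trace}(ii) and \eqref{eq:choice}. With conditional probability at least $\frac12e^{-t^{0.9}}$, the window ends before the walker leaves the subtree of $v$. No other vertex is triggered in that case. So the mean number of triggers in the window is at most $2e^{t^{0.9}}$.

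\emph{A trigger is unlikely to break $(A_{j+1})$.} Run the trace on $S$ from the trigger. Lemmas \ref{lem:gauss} and \ref{lem:trace} show that, outside an event of probability $Ke^{-ct}$:
\begin{enumerate}
\item the window ends before the root of $S$ gathers local time $\Delta$;
\item up to root local time $2\Delta$, we have $\cN_p\le e^{(\beta+\e)t+\e/p}$.
\end{enumerate}
Let $S'$ be the tree $S_v$ at time $n_{j+1}$. Suppose that (1) holds, that we have not stopped, and that $\cP_j(S')>\beta t_{j+1}$. Continue the process on $S'$ at constant rate $p$, with the unused clocks and marks, for a further root local time $\Delta$. Apply Lemma \ref{lem:gauss}(ii), and Lemma \ref{lem:trace}(ii) with $0$ in place of $\delta$. With conditional probability at least $1/2$, this continuation makes at least $e^{\beta t_{j+1}-\e t-\e/p}$ visits. All of them are counted by $\cN_p$ in (2), so (2) fails, by \eqref{eq:choice}. Thus the supposed event has probability at most $Ke^{-ct}$, given the past at the trigger.

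Since $\cP_{j+1}\le\cP_j$, the probability that $(A_j)$ holds and $(A_{j+1})$ fails before we stop is at most $Ke^{t_j^{0.9}-ct_j}$. This is summable. Let $E$ be the event that we never stop and all $(A_j)$, $j\ge j_0$, hold. Then $\Pd(E)\to1$ as $j_0\to\infty$.

Suppose that $(A_j)$ holds and that at time $n_j$ the walker is in the subtree of some $v$ of level $d$. All later rates are at most $p$. By Lemmas \ref{lem:gauss}(i) and \ref{lem:trace}(i) and the comparison principle, the walker returns to level $d-1$ with conditional probability at least $1/2$. By L\'evy's zero--one law, almost surely on $E$ it visits the levels below $d$ infinitely often. Some vertex is then visited infinitely often, since otherwise, by induction, every level is finite. Lemma \ref{lem:one} completes the proof. \qed

\section{Above the threshold: escape at a polynomial rate}\label{sec:above}

\subsection{The time spent at one level}
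We now prove a converse to Corollary \ref{cor:trap}.

\begin{proposition}\label{prop:level}
There is an absolute constant $K_*$ with the following property, for small $\e$ and then small $p$. Suppose all future rates lie in $[(1-\e)p,p]$. Let $d\ge2p^{-6}$, and suppose the current tree has at most one edge at each level in $I=[d-p^{-6},d]$. Then, with probability $1-e^{-c/p^2}$, the edges of level $d$ are crossed at most $e^{(a_*+K_*\e)/p}$ times in total.
\end{proposition}
\begin{proof}
Call the current edges \emph{old}, together with any edge added at the initial visit, and call the others \emph{new}. Put $k_1=\lfloor(1-\e)x_1\rfloor$. A new edge is \emph{heavy} if the walker ever completes $k_1$ excursions through it.

\emph{Step 1: crude bounds.} By Proposition \ref{prop:crude}(a), with probability $1-e^{-c/p^2}$ at most $e^{K/p}$ edges with level in $I$ are ever created. Take a union bound over them, in order of birth. With probability $1-e^{-c/p^2}$, every edge with level in $I$ has the following properties.
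\begin{itemize}
\item It is crossed at most $p^{-5}$ times. Indeed, its lower endpoint becomes a seed within $p^{-3}$ entries, and then Proposition \ref{prop:crude}(b) applies.
\item Its lower endpoint gathers local time at most $p^{-6}$. This follows from the previous item and the clock towards the parent.
\item If it is new, its downward clock rings more than $k_1$ times before fuel $x_1$. So its fuel stays below $x_1$ unless it is heavy.
\item If it is new, its capped family with rate $p$ and fuel $x_1$ obeys the bounds of Lemma \ref{lem:upper}.
\end{itemize}

\emph{Step 2: there are few heavy edges.} Fix a level $i\in[d-p^{-2},d]$. Call a new edge of level $i$ \emph{successful} if, at rate $(1-\e)p$, its first $k_1$ downward crossings produce an offspring with an infinite family, using only the local time of these $k_1$ excursions. A successful edge is not heavy. Success depends only on clocks and marks used at or below the lower endpoint. With probability at least $c$, there is such an offspring with fuel at least $(1-2\e)x_1$. By Lemma \ref{lem:lower}(ii), success therefore has probability at least $\pi=e^{-K\e/p}$, with $K$ absolute.

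The set of edges that are born depends on the elapsed time, and hence on the progress of other families. To handle this dependence, we fix an order on the candidates in advance.

Let $\tau$ be the first time the walker is at a level $\ge i-1$. No new edge of level $i$ is born before $\tau$. Let $z$ be the ancestor of $X_\tau$ at level $i-1-\lceil p^{-5}\rceil$. Iterating Proposition \ref{prop:crude}(c) over stretches of $2Kp^{-2}$ levels shows that, with probability $1-e^{-c/p^2}$, the walker never visits $z$ after $\tau$.

Let $\mathcal G$ be generated by the past up to $\tau$, and by the clocks and marks used at vertices of level less than $i$. Starting from the tree at time $\tau$, give each descendant of $z$ of level less than $i$ a further local time $p^{-6}$, with births at rate $p$. Do the same recursively for the vertices so created. Let $\cU$ be the resulting $\mathcal G$-measurable set of new edges of level $i$. On the events above, $\cU$ contains every new edge of level $i$ that is really born.

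The edges at one vertex multiply as a Yule process of rate $p$, with one extra mark for the first visit. So on the bound of Step 1 for the tree at time $\tau$, the mean of $|\cU|$ is at most $e^{K/p}(2e^{p^{-5}})^{p^{-5}+3}$. Hence we may assume $|\cU|\le e^{p^{-12}}$.

Run the trace on the finite tree spanned by $z$ and $\cU$, with each edge appearing at its prescribed local time. Order $\cU$ by the moment of the $k_1$-th downward crossing. This order is $\mathcal G$-measurable. For edges that are really born, the walker makes these crossings in the same order, for as long as it follows the trace.

For $e\in\cU$, list the edges of $\cU$ that are no later than $e$ in this order and are really born, in order of birth. Reveal the clocks and marks below each edge at its birth. Each listed edge is then successful with conditional probability at least $\pi$. So, given $\mathcal G$, the list begins with $n_*=\lceil p^{-13}/\pi\rceil$ failures with probability at most $e^{-p^{-13}}$.

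Suppose there are $n_*$ heavy edges of level $i$, and let $e$ be the last of them in our order. Every edge in the list of $e$ has completed $k_1$ excursions, so none is successful. A union bound over $e\in\cU$ now shows that, with probability $1-e^{-c/p^2}$, each level in $[d-p^{-2},d]$ has fewer than $n_*$ heavy edges.

\emph{Step 3: counting.} Take an edge $e$ of level $d$ that is neither old nor heavy. Follow its genealogy backwards to the first old or heavy edge $e''$, and let $e'$ be the offspring of $e''$ on this line. All edges from $e'$ to $e$ have fuel below $x_1$. So $e$ belongs to the capped family, with fuel $x_1$, of each of them. By Step 1 this line has fewer than $p^{-2}$ generations, and $e''$ has level at least $d-p^{-2}$.

Each $e''$ has at most $p^{-5}$ offspring. The number of edges of level $d$ is therefore at most
\[(p^{-2}+1)(n_*+2)\big(1+p^{-11}f(x_1)\big).\]
Each is crossed at most $p^{-5}$ times, and $f(x_1)\le e^{(a_*+\e)/p}$.
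\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
The upper bound is in Corollary \ref{cor:height}. Take $\e$ so small that $\alpha=1-(a_*+K_*\e)/a>0$. Put $m_k=2^k$, $p=(1+\e/4)a/\log m_k$ and $R_k=\lceil p^{-6}\rceil$. For large $k$, the rates on $[m_k,m_{k+2}]$ lie in $[(1-\e)p,p]$. Let $G_k$ be the event that, during this interval,
\begin{enumerate}
\item the walker never backtracks $R_k$ levels;
\item the edges of each level $d>H_{m_k}+2R_k$ are crossed at most $m_k^{1-\alpha}$ times in total.
\end{enumerate}
Apply Proposition \ref{prop:crude}(c), iterated as above, and Proposition \ref{prop:level}, after changing the rates beyond time $m_{k+2}$. A union bound shows that $G_k$ fails with probability at most $Km_ke^{-ck^2}$, given any state at time $m_k$.

Suppose that $G_k$ holds and that
\begin{equation}\label{eq:ahead}|X_{m_{k+1}}|\ge H_{m_k}+4R_k.\end{equation}
During $[m_{k+1},m_{k+2}]$ the walker then uses only levels covered by (2), so it uses at least $m_k^\alpha$ distinct levels. By (1),
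\[|X_{m_{k+2}}|\ge|X_{m_{k+1}}|+m_k^\alpha-2R_k,\qquad H_{m_{k+1}}\le|X_{m_{k+1}}|+R_k+1.\]
For large $k$ this gives \eqref{eq:ahead} at $k+1$, with a margin of at least $m_k^\alpha/2$.

To start the induction, choose $n_0$ with $p_n>0$ for $n\ge n_0$, and then a large $k$. With positive probability, at each time in $[n_0,m_k)$ the walker adds a leaf and steps onto it. It then stands at the tip of a bare path, at the maximal level of the tree. Proposition \ref{prop:level} now applies to every level $d>H_{n_0}+2R_k$, and by (1) the walker stays among these levels. So the preceding argument gives \eqref{eq:ahead} at $k+1$ with high conditional probability.

The failure probabilities are summable. Hence, with positive probability, \eqref{eq:ahead} holds for all large $k$ with a polynomial margin. On this event we may repeat the induction step with any smaller $\e$, since the corresponding $G_k$ hold eventually by Borel--Cantelli. Together with (1), this gives $|X_n|\ge n^{1-a_*/a-o(1)}$. \qed

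\subsection{Proof of Theorem \ref{thm:speed}}
Split time into rounds as in the proof of Corollary \ref{cor:height}, with $\delta=0$. This gives $v(p)\le Kp^{-1}e^{-(a_*-4\e)/p}$.

Conversely, let $N_d$ be the total number of crossings of edges of level $d$. Proposition \ref{prop:crude}(a) gives $\Ed N_d^2\le e^{K/p}$. By Proposition \ref{prop:level} and Cauchy--Schwarz, $\Ed N_d\le2e^{(a_*+K_*\e)/p}$ for all large $d$. The hitting time of level $D$ is at most $\sum_{d\le D}N_d$. Fatou's lemma therefore yields $1/v(p)\le2e^{(a_*+K_*\e)/p}$. Let $p\to0$, and then $\e\to0$. \qed

\section{Final comments}\label{sec:final}

\subsection{Almost sure escape}
In \cite{EIR}, transience means almost sure escape. For $s=1$ we prove this stronger property only when $a>K_1$. For $a_*<a\le K_1$ we prove escape with positive probability. We expect it to be almost sure there too. What is missing is a proof that a tree built at earlier, higher rates cannot hold the walker forever. The case $a=a_*$ is also left open.

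\subsection{The constant for other odd $s$}
Theorem \ref{thm:order} gives the order of the threshold for every odd $s$. Since only one step in $s$ allows growth, the natural guess for the Bernoulli threshold is $sa_*/\log n$. A proof along our lines would need the visits to a vertex to equidistribute modulo $s$, uniformly over growing trees. We have not established this.

\begin{thebibliography}{99}
\bibitem{AR} C. Alves, R. Ribeiro: \emph{Exponential bounds and analyticity for the tree builder random walk}, arXiv:2603.28578 (2026).
\bibitem{BS} A.-L. Basdevant, A. Singh: \emph{Recurrence and transience of a multi-excited random walk on a regular tree}, Electron. J. Probab. 14, 1628--1669 (2009).
\bibitem{B} J. D. Biggins: \emph{Chernoff's theorem in the branching random walk}, J. Appl. Probab. 14, 630--636 (1977).
\bibitem{BCCLS} A. Blanc-Renaudie, C. Cazaux, G. Conchon-Kerjan, T. Lions, A. Singh: \emph{A phase transition for the biased tree-builder random walk}, arXiv:2412.20852.
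\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart: \emph{Concentration Inequalities}, Oxford University Press (2013).
\bibitem{D} B. Davis: \emph{Reinforced random walk}, Probab. Theory Related Fields 84, 203--229 (1990).
\bibitem{EIPR} J. Engl\"ander, G. Iacobelli, G. Pete, R. Ribeiro: \emph{Structural results for the tree builder random walk}, Ann. Appl. Probab. 35(2), 822--857 (2025).
\bibitem{EIR} J. Engl\"ander, G. Iacobelli, R. Ribeiro: \emph{Recurrence, transience and degree distribution for the tree builder random walk}, Ann. Inst. Henri Poincar\'e Probab. Stat. 61(4), 2553--2578 (2025).
\bibitem{FIORR} D. Figueiredo, G. Iacobelli, R. Oliveira, B. Reed, R. Ribeiro: \emph{On a random walk that grows its own tree}, Electron. J. Probab. 26, no.~6 (2021).
\bibitem{IRVZ} G. Iacobelli, R. Ribeiro, G. Valle, L. Zuazn\'abar: \emph{Tree builder random walk: recurrence, transience and ballisticity}, Bernoulli 28(1) (2022); arXiv:1908.07616.
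\bibitem{RY} D. Revuz, M. Yor: \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer (1999).
\bibitem{R} R. Ribeiro: \emph{Renewal structure of the tree builder random walk}, arXiv:2310.19190.
\end{thebibliography}

\end{document}
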